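\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\cB}{\mathcal B}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\title[Analyticity of the electronic density]{Analyticity of the electronic density from an ordinary differential equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Fournais, Hoffmann-Ostenhof,
Hoffmann-Ostenhof and {\O}stergaard S{\o}rensen that the density of any
atomic or molecular eigenfunction is real analytic off the nuclei.
The usual induction on the order of derivatives is replaced by a linear
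ordinary differential equation in $L^2$ with bounded analytic coefficients.
\end{abstract}

\maketitle

\section{Introduction and statement of the result}

Let $N$ electrons, with coordinates $\bx=(x_1,\dots,x_N)\in\R^{3N}$, move in
the field of $L$ nuclei of charges $Z_1,\dots,Z_L$ placed at distinct points
$R_1,\dots,R_L\in\R^3$. Their Hamiltonian is $H=-\Delta+V$, where
\begin{equation}\label{eq:V}
V(\bx)=-\sum_{j,l}\frac{Z_l}{|x_j-R_l|}+\sum_{j<k}\frac1{|x_j-x_k|}
+\sum_{l<m}\frac{Z_lZ_m}{|R_l-R_m|}.
\end{equation}
To an eigenfunction $\psi$ of $H$ one associates the density
\begin{equation}\label{eq:rho}
\rho(x)=\int_{\R^{3N-3}}|\psi(x,\by)|^2\,d\by ,\qquad x\in\R^3,
\end{equation}
with $\rho=|\psi|^2$ if $N=1$. The physical one-electron density is a sum of
$N$ such functions, one for each electron, so it is enough to study
\eqref{eq:rho}.

In general $\psi$ has cusps where two particles meet \cite{Kato}, and the
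integration in \eqref{eq:rho} runs through these cusps. Nevertheless
Fournais, M.~and T.~Hoffmann-Ostenhof and {\O}stergaard S{\o}rensen showed
that, except at the nuclei, $\rho$ is smooth \cite{FHHS1,FHHS2} and in fact
real analytic \cite{FHHS3}. Their proof of analyticity has two inductions.
The first, on the order of differentiation, uses elliptic estimates on
shrinking domains as in \cite[Section 7.5]{Ho} to control derivatives of
$\psi$ along the singularities. The second, on the size of clusters of
electrons, handles a partition of unity in \eqref{eq:rho}. Hearnshaw and
Sobolev \cite{HS} extended this method to the density matrix.

The work closest to ours is a second proof by Jecko \cite{Je}; see also
\cite{JN}. He dispenses with the clusters by applying Hunziker's distortion
\cite{Hu} to $x_2,\dots,x_N$, with $x_1$ as the parameter. This leads to an
elliptic equation with operator-valued coefficients. Smoothness is obtained
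from a pseudodifferential parametrix, and analyticity again from the
induction on shrinking domains. Recently Lauritsen, Lewin and Oldenburg
\cite{LLO} gave a much simpler argument, based on translating all electrons
together. It requires an external potential that is analytic everywhere, and
so excludes point nuclei.

Here we prove the full theorem without clusters, parametrices, or inductive
estimates of derivatives. For $\varepsilon\ge0$ put
\[
\Omega_\varepsilon=\{x\in\R^3 : |x-R_l|>\varepsilon\text{ for }l=1,\dots,L\}.
\]

\begin{thm}[\cite{FHHS3}]\label{thm:main}
Suppose that $\psi\in L^2(\R^{3N})$, $E\in\R$ and $H\psi=E\psi$. Then the
density \eqref{eq:rho} is real analytic on
$\Omega_0=\R^3\setminus\{R_1,\dots,R_L\}$.
\end{thm}

The eigenvalue may be degenerate or embedded in the essential spectrum. No
symmetry or decay of $\psi$ is assumed.

\begin{remark}[The method and its sources]
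We apply Hunziker's distortion to \emph{all} the electrons, with an
\emph{independent} parameter $a\in\R^3$. The distorted Hamiltonian $H_a$ is
then a small analytic perturbation of $H$. The $a$-derivative of the distorted
eigenfunction $\psi_a$ is a first order operator applied to $\psi_a$, and the
identity $\psi_a=(E-i)(H_a-i)^{-1}\psi_a$ turns this operator into a bounded
one. So $\psi_a$ solves a linear differential equation with bounded analytic
coefficients, and is therefore analytic in $a$.

This observation, Step 3 in Section \ref{sec:psi}, is what we add. The
distortion and the analyticity of $H_a$ go back to \cite{Hu}, and their
relevance to $\rho$ to \cite{Je}. Deducing regularity from analytic dependence
on an artificial parameter is a known device for parabolic equations
\cite{An}; localized translations are used for this in \cite{EPS}. That an
eigenvector should be an analytic vector for an operator dominated by $H$ is
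in the spirit of Nelson \cite{Ne}. For related results on dilations see
\cite{BC,MW}. No result of these papers is used below.
\end{remark}

\begin{remark}[Pointwise values]
We regard $\rho$ as an element of $L^1(\R^3)$ and show that it has an analytic
representative. If the continuous representative of $\psi$ is inserted in
\eqref{eq:rho}, one obtains exactly this function. Indeed,
$|\psi(\bx)|^2\le C\int_{|\bx'-\bx|<1}|\psi(\bx')|^2d\bx'$ with $C$
independent of $\bx$ \cite[Section C.1]{Si}. Hence $\sup_x|\psi(x,\by)|^2$ is
integrable in $\by$, and \eqref{eq:rho} is continuous by dominated
convergence.
\end{remark}

\begin{remark}[Other potentials]\label{rem:general}
It is noted in \cite{FHHS3} that the theorem extends to real potentials
\[
V(\bx)=\sum_jV_j(x_j)+\sum_{j\ne k}W_{jk}(x_j-x_k)
\]
with the following two properties.
\begin{itemize}
\item[(1)] Multiplication by $V$ is bounded from $W^{1,2}(\R^{3N})$ to
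$L^2(\R^{3N})$.
\item[(2)] For each $\delta>0$ there is a $C$ such that, for all $\alpha$,
the number $C^{|\alpha|+1}|\alpha|!$ bounds $|\partial^\alpha V_j|$ on
$\Omega_\delta$ and $|\partial^\alpha W_{jk}|$ on $\{|x|>\delta\}$.
\end{itemize}
Our proof covers this class too, after a different choice of distortion.
\end{remark}

{\it Organisation of the paper:}\\
Section \ref{sec:basic} lists the standard facts we need. Section
\ref{sec:psi} shows that $\psi_a$ is analytic in $a$, and Section
\ref{sec:rho} deduces Theorem \ref{thm:main}. Appendix \ref{app}, which is not
needed for the theorem, proves Remark \ref{rem:general}.

\section{Basic facts and notation}\label{sec:basic}

Function spaces are over $\R^{3N}$ unless another set is indicated.
We write $\cB(Y,Y')$ for the bounded operators from $Y$ to $Y'$.

By Hardy's inequality, multiplication by $|x_j-R_l|^{-1}$ or by
$|x_j-x_k|^{-1}$ belongs to $\cB(W^{1,2},L^2)$. By Kato's theorem
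\cite[Theorem X.16]{RS}, $H$ is self-adjoint on $W^{2,2}$ and has $C_c^\infty$
as a core. Thus $H-i\colon W^{2,2}\to L^2$ has a bounded inverse, and every
distributional solution $\psi\in L^2$ of $H\psi=E\psi$ lies in $W^{2,2}$.

Let $u(a)$ be defined for small $a\in\R^3$, with values in a complex Banach
space. We call $u$ \emph{analytic} if, for $a$ near $0$,
\[
u(a)=\sum_{\alpha\in\mathbb N^3}c_\alpha a^\alpha
\qquad\text{with}\qquad\|c_\alpha\|\le C^{|\alpha|+1}.
\]
Equivalently, $u$ extends holomorphically to a neighbourhood of $0$ in
$\mathbb C^3$. Sums and bounded bilinear products of analytic functions are
analytic. So are their complex conjugates, since $a$ is real. If $u$ takes
values in $\cB(Y,Y')$ or in a Banach algebra and $u(0)$ is invertible, then
$u(a)^{-1}$ is analytic, by the Neumann series.

We include the proof of the following classical fact.

\begin{prop}\label{prop:ode}
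Let $Y$ be a complex Banach space and let $B_1,B_2,B_3$ be analytic with
values in $\cB(Y,Y)$. If $u$ is a $Y$-valued $C^1$ function near $0\in\R^3$
and $\partial_{a_s}u(a)=B_s(a)u(a)$ for $s=1,2,3$, then $u$ is analytic.
\end{prop}

\begin{proof}
Integration along rays shows that $u$ is a fixed point of the map
\[
(\Phi v)(a)=u(0)+\int_0^1\sum_sa_sB_s(ta)\,v(ta)\,dt .
\]
Take $r>0$ so small that $u$ is bounded on the real ball $|a|<r$, and that on
the complex ball $|a|<r$ the $B_s$ are holomorphic with
$r\sum_s\|B_s\|\le1/2$. In the supremum norm, $\Phi$ is a contraction both on
the bounded holomorphic functions on the complex ball and on the bounded
continuous functions on the real ball. The fixed point in the first space
restricts to a fixed point in the second, which by uniqueness is $u$.
\end{proof}

\section{Analyticity of distorted eigenfunctions}\label{sec:psi}

Fix $\varepsilon>0$ and a real function $\tau\in C^\infty(\R^3)$ with
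\[
\tau(R_l)=0\quad(l=1,\dots,L),\qquad\tau=1\ \text{ on }\Omega_\varepsilon .
\]
For $a\in\R^3$ let
\begin{equation}\label{eq:F}
F_a(\bx)=\big(x_1+\tau(x_1)a,\dots,x_N+\tau(x_N)a\big)
=\bx+\sum_{s=1}^3a_sX_s(\bx).
\end{equation}
The vector fields $X_s$ defined by this formula are bounded together with all
their derivatives. From now on $a$ is small. Then $F_a-\mathrm{id}$ has
Lipschitz constant at most $1/2$, so $F_a$ is a diffeomorphism of $\R^{3N}$,
and $w\mapsto w\circ F_a$ is bounded on $L^2$, $W^{1,2}$ and $W^{2,2}$,
uniformly in $a$.

\begin{lemma}\label{lem:psi}
The function $a\mapsto\psi_a:=\psi\circ F_a$ is analytic with values in $L^2$.
\end{lemma}

\begin{proof}
{\bf Step 1, the distorted equation.}
Let $M_a$ be the transpose of the Jacobian matrix of $F_a$, and set
$D_a=M_a^{-1}\nabla$. The chain rule says that
$D_a(w\circ F_a)=(\nabla w)\circ F_a$ for $w\in W^{1,2}$. Using it twice, we
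see that $\psi_a\in W^{2,2}$ satisfies
\begin{equation}\label{eq:Ha}
H_a\psi_a=E\psi_a,\qquad H_a:=-D_a\cdot D_a+V\circ F_a .
\end{equation}

{\bf Step 2, $H_a$ is analytic with values in $\cB(W^{2,2},L^2)$.}
The matrix $M_a$ is affine in $a$ and $M_0=I$. Hence $M_a^{-1}$ is analytic in
the Banach algebra of bounded $C^1$ matrix functions with bounded first
derivatives. The components of $D_a$ are therefore analytic both in
$\cB(W^{2,2},W^{1,2})$ and in $\cB(W^{1,2},L^2)$. This takes care of
$D_a\cdot D_a$.

Each non-constant term of $V$ is a multiple of $|x-y|^{-1}$, where $x$ is the
position of an electron and $y$ that of another electron or of a nucleus.
Since $\tau(R_l)=0$, in both cases composition with $F_a$ turns $|x-y|^{-1}$
into
\begin{equation}\label{eq:coulomb}
\frac1{|x-y+(\tau(x)-\tau(y))a|}
=\frac1{|x-y|}\,\big(1+2\theta\,\omega\cdot a+\theta^2\,a\cdot a\big)^{-1/2},
\end{equation}
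where
\[
\omega=\frac{x-y}{|x-y|},\qquad\theta=\frac{\tau(x)-\tau(y)}{|x-y|}.
\]
As $|\omega|=1$ and $|\theta|\le\|\nabla\tau\|_\infty$, the binomial series
shows that the last factor in \eqref{eq:coulomb} is analytic with values in
$L^\infty$. By Hardy's inequality, $V\circ F_a$ is analytic in
$\cB(W^{1,2},L^2)$.

{\bf Step 3, the differential equation.}
The function $a\mapsto\psi_a\in L^2$ is $C^1$, and
\begin{equation}\label{eq:transport}
\partial_{a_s}\psi_a=X_s\cdot\big((\nabla\psi)\circ F_a\big)
=X_s\cdot D_a\psi_a .
\end{equation}
Indeed, this is clear if $\psi$ is replaced by a function in $C_c^\infty$.
If such functions $w_n$ tend to $\psi$ in $W^{1,2}$, then $w_n\circ F_a$ and
$(\nabla w_n)\circ F_a$ converge in $L^2$ uniformly in $a$, which gives the
claim for $\psi$.

Since $H_0-i=H-i$ is invertible, Step 2 shows that $(H_a-i)^{-1}$ exists for
small $a$ and is analytic in $\cB(L^2,W^{2,2})$. By \eqref{eq:Ha},
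\[
\psi_a=(E-i)(H_a-i)^{-1}\psi_a .
\]
Insert this on the right of \eqref{eq:transport}. The result is
\[
\partial_{a_s}\psi_a=B_s(a)\psi_a,\qquad
B_s(a):=(E-i)\,X_s\cdot D_a\,(H_a-i)^{-1}.
\]
The $B_s$ are analytic with values in $\cB(L^2,L^2)$, so Proposition
\ref{prop:ode} applies.
\end{proof}

\section{Translating the density}\label{sec:rho}

By Taylor's formula, Theorem \ref{thm:main} follows from the next estimate.
Like the corresponding estimate in \cite{FHHS3}, it is uniform at infinity.

\begin{prop}\label{prop:rho}
For every $\varepsilon>0$ the density $\rho$ is smooth on
$\Omega_{2\varepsilon}$, and there is a constant $K$ such that
\[
|\partial^\alpha\rho(x)|\le K^{|\alpha|+1}|\alpha|!
\qquad(x\in\Omega_{2\varepsilon},\ \alpha\in\mathbb N^3).
\]
\end{prop}

\begin{proof}
For $x\in\Omega_\varepsilon$ the map $F_a$ sends $\{x\}\times\R^{3N-3}$
diffeomorphically onto $\{x+a\}\times\R^{3N-3}$, with Jacobian
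$\det M_a(x,\by)>0$. Hence, for each small $a$ and almost every
$x\in\Omega_\varepsilon$,
\begin{equation}\label{eq:shift}
\rho(x+a)=\int_{\R^{3N-3}}|\psi_a(x,\by)|^2\det M_a(x,\by)\,d\by .
\end{equation}
By Lemma \ref{lem:psi}, $|\psi_a|^2=\psi_a\overline{\psi_a}$ is analytic with
values in $L^1$, and $\det M_a$ is a polynomial in $a$ with bounded
coefficients. Therefore, in $L^1(\Omega_\varepsilon)$,
\[
\rho(\,\cdot+a)=\sum_\alpha c_\alpha a^\alpha,\qquad
\|c_\alpha\|_{L^1(\Omega_\varepsilon)}\le C^{|\alpha|+1},
\]
for some $C\ge1$. Pairing with a test function and differentiating at $a=0$,
we find that $\partial^\alpha\rho=\alpha!\,c_\alpha$ as distributions on
$\Omega_\varepsilon$.

Now let $x\in\Omega_{2\varepsilon}$, and let $U\subset\Omega_\varepsilon$ be
the open ball of radius $\varepsilon$ about $x$. The Sobolev embedding
$W^{4,1}(U)\subset C(\overline U)$ shows that $\rho$ is smooth on $U$, and that
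\[
|\partial^\alpha\rho(x)|
\le C_\varepsilon\max_{|\beta|\le4}\|\partial^{\alpha+\beta}\rho\|_{L^1(U)}
\le C_\varepsilon\,C^{|\alpha|+5}(|\alpha|+4)!\,.
\]
Since $(n+4)!\le2^{n+4}\,4!\,n!$, this proves the proposition, and with it
Theorem \ref{thm:main}.
\end{proof}

\appendix
\section{Proof of Remark \ref{rem:general}}\label{app}

By (1) and the Kato--Rellich theorem, $H$ is again self-adjoint on $W^{2,2}$
with core $C_c^\infty$. As (2) gives no control near the singularities, we use
a distortion that moves nearby particles rigidly together. This is a form of
the cluster idea of \cite{FHHS1,FHHS3}.

Put $\delta=\varepsilon/(3N+1)$. Let $\sigma_j(\bx)=0$ if there is a chain
$R_l,x_{k_1},\dots,x_{k_m}$ with $k_m=j$ in which consecutive points are less
than $3\delta$ apart, and let $\sigma_j(\bx)=1$ otherwise. Let $\tau_j$ be the
convolution of $\sigma_j$ with a smooth probability density supported in
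$\{\bx\in\R^{3N}:|\bx|<\delta\}$. Then $0\le\tau_j\le1$, all derivatives of
$\tau_j$ are bounded, and
\[
\tau_j=0\ \text{ if }x_j\notin\Omega_\delta,\qquad
\tau_j=\tau_k\ \text{ if }|x_j-x_k|\le\delta,\qquad
\tau_1=1\ \text{ if }x_1\in\Omega_\varepsilon .
\]
The last property holds because a shortest chain has at most $N$ steps.

Replace $\tau(x_j)$ by $\tau_j(\bx)$ in \eqref{eq:F}. Composition with $F_a$
leaves $W_{jk}(x_j-x_k)$ unchanged where $|x_j-x_k|\le\delta$. Elsewhere, by
(2) with $\delta/2$ in place of $\delta$, for small $a$ it adds the uniformly
convergent series
\[
\sum_{\alpha\ne0}(\tau_j-\tau_k)^{|\alpha|}\,
(\partial^\alpha W_{jk})(x_j-x_k)\,\frac{a^\alpha}{\alpha!}.
\]
The terms $V_j(x_j)$ behave in the same way. So $V\circ F_a-V$ is analytic
with values in $L^\infty$, and together with (1) this replaces
\eqref{eq:coulomb}. The rest of Section \ref{sec:psi} uses only that the $X_s$
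and their derivatives are bounded.

For $x_1\in\Omega_\varepsilon$ the first component of $F_a(\bx)$ is still
$x_1+a$. The matrix $M_a$ is then block triangular with first diagonal block
$I$, so \eqref{eq:shift} remains valid, and Section \ref{sec:rho} applies
unchanged. \qed

\end{document}
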